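\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\area}[1]{\mathrm{area}(#1)}
\newcommand{\lw}[1]{\mathrm{lw}(#1)}
\newcommand{\interior}[1]{\mathrm{int}(#1)}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\conv}[1]{\mathrm{conv}(#1)}

\begin{document}

\title[A short proof of Bohnert's area bounds]{A short proof of Bohnert's area bounds for planar convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bohnert's bound for the area of a planar convex body with $k$ interior integral points that has lattice width greater than $5$ or symmetric lattice width data. After shaking the body into the positive quadrant, we cover it by two rectangles and some unit squares. The same covering yields his bounds for small lattice width.
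\end{abstract}

\maketitle

\section{Introduction}

By theorems of Minkowski and van der Corput \cite{vdC36}, a planar convex body that is symmetric about the origin and has $k$ interior integral points has area at most $2(k+1)$. Without symmetry, thin triangles such as those in \cite[2.6]{LZ91} rule out any bound in terms of $k$ alone. Bohnert showed that a condition on the lattice width can take the place of symmetry. His main theorem is the following; the terms are recalled in Section~\ref{SecShaking}.

\begin{thm}[{\cite[Theorem 1.1]{Boh23}}]\label{Main}
Let $K\subseteq\R^2$ be a convex body with $k\geq 1$ interior integral points. Suppose that $\lw{K}>5$, or that $K$ has symmetric lattice width data. Then
\[
\area{K}\leq 2(k+1)-\floor{\max\left(\frac{\lw{K}}{2}-3,0\right)}\cdot\floor{\frac{\lw{K}}{2}-2}.
\]
Furthermore, any function $f$ such that $\area{K}\leq 2(k+1)-f(\lw{K})$ for all convex bodies of sufficiently large lattice width satisfies
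\[
\limsup_{x\to\infty}\frac{f(x)}{x^2}\leq\frac38 .
\]
\end{thm}

The purpose of this note is a simpler proof of Theorem~\ref{Main}. With little extra work it also gives the inequalities of Bohnert's second theorem.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Boh23}}]\label{Small}
Let $K\subseteq\R^2$ be a convex body with $k\geq 1$ interior integral points. Then
\[
\area{K}\leq
\begin{cases}
\frac{\lw{K}^2}{2(\lw{K}-1)}(k+1) & \text{if } 1<\lw{K}\leq 2,\\[2pt]
2(k+1)+\frac12 & \text{if } \lw{K}>2,
\end{cases}
\]
and the first bound is sharp.
\end{thm}

The only earlier proof of Theorem~\ref{Main} that we know is the original one. It bounds the length of every vertical chord from below, and then estimates the area strip by strip. The estimates are divided into cases according to the number of integral vertical lines meeting the interior, the position of the longest chord, and whether the outermost lines contain interior integral points \cite[Lemma 2.12, Propositions 3.1, 3.3, 3.5, Corollary 3.6]{Boh23}.

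We first push $K$ against the two coordinate axes. The resulting convex set is covered by two rectangles and some unit squares. It misses the centres of both rectangles, so it fills at most half of each. This one estimate replaces all the cases, and it serves for both hypotheses of the theorem. The number of unit squares provides the correction term. The minimality of the lattice width is used only once, to see that the longest vertical chord has length at least $\lw{K}/2$.

The pushing operation is Blaschke's \emph{shaking}. We take from Freyer and Lucas \cite[Section 3]{FL22} the idea of using it to compare volume with the number of interior integral points. They, and recently Wang and Xue \cite{WX26}, obtain in this way bounds in terms of successive minima. The inequality for the longest chord is a special case of \cite[Lemma 2.12]{Boh23}, and the example for the constant $\frac38$ is the one used in \cite{Boh23}. What we add is the covering in Lemma~\ref{Cover} and its application. Everything needed for the two theorems is proved below, apart from elementary convexity and Fubini's theorem.

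There is also a short route to area bounds through the covering radius. Together with Hurkens' flatness theorem \cite{Hur90}, \cite[Proposition 1.6]{FL22} gives $k\geq(1-c/\lw{K})^2\,\area{K}$ for $\lw{K}\geq c:=1+2/\sqrt3$; see \cite[Section 2.1]{ACFH26}. The factor reaches $\frac12$ only at $\lw{K}\approx 7.36$, so this does not yield Theorem~\ref{Main}.

Section~\ref{SecShaking} describes the shaken body. Section~\ref{SecMain} contains the covering and the proof of Theorem~\ref{Main}. Theorem~\ref{Small} is proved in Section~\ref{SecSmall}.

\section{Lattice width and shaking for planar convex bodies}\label{SecShaking}

In this section we fix coordinates and replace $K$ by a convex subset of the positive quadrant that has the same area.

\begin{defi}
A \emph{convex body} $K\subseteq\R^2$ is a compact convex set with nonempty interior. Its \emph{lattice width} $\lw{K}$ is the least value of $\max_K v-\min_K v$ over all nonzero integral linear forms $v$. A form attaining this value is a \emph{lattice width direction}.
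\end{defi}

A lattice width direction is primitive. After a unimodular change of the coordinates $(x,y)$ we may therefore assume, and always do, that the form $x$ is a lattice width direction. We write
\[
w:=\lw{K},\qquad \ell(t):=\text{length of }\interior{K}\cap\{x=t\},\qquad L:=\sup_t\ell(t).
\]
The function $\ell$ is positive and concave on an open interval of length $w$, and zero elsewhere.

\begin{defi}[{\cite[Corollary 3.6]{Boh23}}]\label{Sym}
The body $K$ has \emph{symmetric lattice width data} if, after an integral translation, such coordinates can be chosen so that the following holds for some odd $N\geq1$ and some $0<a\leq1$: the projection of $K$ to the $x$-axis is $[1-a,N+a]$, and the positions of the longest vertical chords form an interval with midpoint $\frac{N+1}{2}$.
\end{defi}

We will use only one consequence of this condition, namely that $\ell(t)=L$ for some integer $t$.

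\begin{lemma}\label{Chord}
We have $L\geq w/2$.
\end{lemma}

\begin{proof}
The open convex set $D:=\interior{K}-\interior{K}$ contains the origin but not $(0,L)$. Hence some line through $(0,L)$ misses $D$, and this line is not vertical. If $\sigma$ is its slope, then $y-\sigma x<L$ on $D$. Choose $z\in\Z$ with $|\sigma-z|\leq\frac12$. Since $|x|<w$ on $D$, the definition of the lattice width gives
\[
w\leq\sup_D\,(y-zx)\leq L+\frac w2.\qedhere
\]
\end{proof}

\begin{defi}
For $y\geq0$ let $I_y:=\{t\in\R\mid \ell(t)>y\}$. This is an open interval, possibly empty; let $|I_y|$ be its length. The \emph{shaken body} is
\[
S:=\{(x,y)\in\R_{\geq0}^2\mid x<|I_y|\}.
\]
Its discrete counterpart is the Young diagram
\[
Y:=\{(i,j)\in\Z_{\geq1}^2\mid i\leq m_j\},
\]
where $m_j$ is the number of vertical lines that contain at least $j$ interior integral points of $K$.
\end{defi}

Thus $S$ arises from $\interior{K}$, and $Y$ from $\interior{K}\cap\Z^2$, by pushing first downwards and then to the left. The next lemma is a planar version of \cite[Theorem 3.1 and Lemma 3.2]{FL22}.

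\begin{lemma}\label{Shake}
The shaken body has the following properties.
\begin{enumerate}
\item[(a)] $S$ is convex and $\area{S}=\area{K}$. If $(x,y)\in S$, then $[0,x]\times[0,y]\subseteq S$.
\item[(b)] $S$ lies in $[0,w)\times[0,L)$. It contains every $(x,y)\in\R^2_{\geq0}$ with $\frac xw+\frac yL<1$, and in particular every one with $x+2y<w$.
\item[(c)] $S\cap\Z_{\geq1}^2\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The intervals $I_y$ are the horizontal slices of the convex set $\{(t,y)\mid 0\leq y<\ell(t)\}$. So $|I_y|$ is concave on $[0,L)$ and zero for $y\geq L$, which shows that $S$ is convex. By Fubini's theorem, $\area{S}=\int_0^\infty|I_y|\,dy=\int\ell(t)\,dt=\area{K}$. The last claim holds because $I_y$ shrinks as $y$ grows.

(b) The set $S$ meets the axes in $[0,w)\times\{0\}$ and $\{0\}\times[0,L)$. Now use (a) and Lemma~\ref{Chord}.

(c) If $|I_j|>i$, then $I_j$ contains at least $i$ integers $t$. For each of them $\ell(t)>j$, so the line $x=t$ contains at least $j$ interior integral points. Hence $m_j\geq i$.
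\end{proof}

\section{Area bounds for large lattice width or symmetric data}\label{SecMain}

From now on $K$ has $k\geq1$ interior integral points. Let $m\geq1$ be the number of vertical lines containing such a point, and let $n\geq1$ be the largest number of such points on one vertical line. The diagram $Y$ has $\sum_j m_j=k$ points, with $m$ in its first row and $n$ in its first column. If $r$ denotes the number of $(i,j)\in Y$ with $i,j\geq2$, then
\begin{equation}\label{Count}
k+1=m+n+r.
\end{equation}
By Lemma~\ref{Shake}(c), neither $(m+1,1)$ nor $(1,n+1)$ lies in $S$. Lemma~\ref{Shake}(b) therefore gives
\begin{equation}\label{Extent}
w\leq m+3\leq 2m+2\qquad\text{and}\qquad \Bigl(1-\frac1w\Bigr)L\leq n+1.
\end{equation}

\subsection{Covering the shaken body}

A convex subset of a rectangle that misses the centre is disjoint from its own reflection in the centre. So it has at most half the area of the rectangle. We apply this twice; see Figure~\ref{Fig}.

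\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!25] (0,0)--(5,0)--(0,5)--cycle;
\draw[gray] (5,0)--(0,5);
\draw[thick] (0,0) rectangle (8,2);
\draw[thick] (0,2) rectangle (2,6);
\draw[thick] (2,2) rectangle (3,3);
\foreach \i/\j in {1/1,2/1,3/1,1/2,2/2,1/3} \fill (\i,\j) circle (3pt);
\draw[fill=white] (4,1) circle (3.5pt);
\draw[fill=white] (1,4) circle (3.5pt);
\node[below] at (0,0) {$0$};
\node[below] at (8,0) {$2m+2$};
\node[left] at (0,2) {$2$};
\node[left] at (0,6) {$2n$};
\end{tikzpicture}
\caption{The covering of $S$ (shaded) in a case with $m=n=3$ and $r=1$. The black points form $Y$, and the white points are the centres of the rectangles.}\label{Fig}
\end{figure}

\begin{lemma}\label{Cover}
We have
\begin{enumerate}
\item[(a)] $\area{S\cap\{y\leq2\}}\leq 2m+2$,
\item[(b)] $\area{S\cap\{x\leq2,\ y\geq2\}}\leq 2n-2$, provided that $L\leq2n$,
\item[(c)] $\area{S\cap\{x\geq2,\ y\geq2\}}\leq r$.
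\end{enumerate}
Consequently, if $L\leq2n$, then $\area{K}\leq2(k+1)-r$.
\end{lemma}

\begin{proof}
By \eqref{Extent}, the set in (a) lies in $[0,2m+2]\times[0,2]$, and it misses the centre $(m+1,1)$. The set in (b) lies in $[0,2]\times[2,2n]$, and it misses the centre $(1,n+1)$. If $(x,y)$ belongs to the set in (c), then $(\floor{x},\floor{y})\in Y$ by Lemma~\ref{Shake}(a) and (c), so this set is covered by $r$ unit squares. By \eqref{Count}, the three bounds add up to $2m+2n+r=2(k+1)-r$.
\end{proof}

\begin{rem}
The bound can also be written as $\area{K}\leq k+m+n+1$. An estimate of this shape occurs in the proof of \cite[Proposition 3.5]{Boh23}, but there $m$ counts all integral vertical lines meeting $\interior{K}$. Here the lines without interior integral points are not counted, which is why they need no separate treatment.
\end{rem}

\subsection{Consequences of the covering}

\begin{proof}[Proof of Theorem \ref{Main}]
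Suppose that $w>5$. Then $(1,2)\in S$ by Lemma~\ref{Shake}(b), so $n\geq2$. Now \eqref{Extent} gives $L\leq\frac54(n+1)\leq2n$, and hence $\area{K}\leq2(k+1)-r$ by Lemma~\ref{Cover}. Put $s:=\floor{w/2}\geq2$. By Lemma~\ref{Shake}(b) and (c), the diagram $Y$ contains all integral points $(i,j)$ with $i,j\geq2$ and $i+2j<2s$. Therefore
\[
r\geq\sum_{j=2}^{s-1}(2s-2j-2)=(s-3)(s-2),
\]
and this is the correction term in the theorem.

Suppose next that $w\leq5$ and that $K$ has symmetric lattice width data. The correction term is now zero. In the coordinates of Definition~\ref{Sym}, an integral vertical line meets $\interior{K}$ in a segment of length $L$. This segment contains at most $n$ integral points, so $L\leq n+1\leq2n$. Lemma~\ref{Cover} gives $\area{K}\leq2(k+1)$.

For the last assertion take $Q:=\conv{(1,0),(0,1),(-1,-1)}$, which has area $\frac32$. The values of a nonzero integral linear form at the vertices are integers with sum zero, not all zero. So one is at least $1$ and another at most $-1$. As the first coordinate has width $2$ on $Q$, we get $\lw{Q}=2$. For real $x\to\infty$, the triangle $\frac x2Q$ thus has lattice width $x$, area $\frac38x^2$, and $\frac38x^2+O(x)$ interior integral points. It follows that
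\[
f(x)\leq 2\cdot\tfrac38x^2-\tfrac38x^2+O(x)=\tfrac38x^2+O(x).\qedhere
\]
\end{proof}

\begin{rem}
The constant $\frac38$ is attained. To see this we use the theorem of Fejes T\'oth and Makai \cite{FM74} that every planar convex body satisfies $\area{K}\geq\frac38w^2$. Let $w>5$. Lemma~\ref{Shake}(b) gives $\area{K}\geq\frac12wL$, and together with Lemma~\ref{Cover}(c) it yields
\[
r\geq\area{K}-2w-2L\geq\Bigl(1-\frac4w\Bigr)\area{K}-2w\geq\frac38w^2-\frac72w.
\]
Hence $\area{K}\leq2(k+1)-\frac38w^2+\frac72w$. The same leading term also follows from \cite{FM74} and the covering radius bound quoted in the introduction.
\end{rem}

\section{Area bounds for small lattice width}\label{SecSmall}

We keep the notation of the previous section. If $L>2n$, the second rectangle is too short. For $w>2$ we can replace it by one that overlaps the first, and this costs at most the summand $\frac12$ known from Scott's bound for lattice polygons \cite{Sco76}. For $1<w\leq2$ a single separating line is enough.

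\begin{proof}[Proof of Theorem \ref{Small}]
Let $w>2$, and put $H:=S\cap\{y\leq2\}$ and $V:=S\cap\{x\leq2\}$. Lemma~\ref{Cover}(a) says that $\area{H}\leq2m+2$. By \eqref{Extent} we have $L\leq2n+2$, so $V$ lies in $[0,2]\times[0,2n+2]$. It misses the centre $(1,n+1)$, and so $\area{V}\leq2n+2$.

If $S\setminus H$ or $S\setminus V$ lies in $\{x+y<3\}$, then that set has area at most $\frac12$, and we are done because $m,n\leq k$. Otherwise $S\cap\{x+y\geq3\}$ contains a point $p$ with $p_2>2$ and a point $q$ with $q_1>2$. Either $p_1\geq1$, or the segment from $p$ to $q$ crosses the line $x=1$ at height at least $2$. In both cases $(1,2)\in S$ by Lemma~\ref{Shake}(a). In the same way $(2,1)\in S$. Hence $H\cap V=S\cap[0,2]^2$ has area at least $\frac72$. With Lemma~\ref{Cover}(c) and \eqref{Count} we obtain
\[
\area{K}\leq(2m+2)+(2n+2)-\tfrac72+r=2(k+1)+\tfrac12-r.
\]

Now let $1<w\leq2$. Since $(1,n+1)\notin S$, the set $S$ lies in a closed half-plane whose boundary passes through this point. As $S$ contains $[0,w)\times\{0\}$, this half-plane has the form $y\leq\tau(x)$, where $\tau$ is affine, nonnegative on $[0,w]$, and $\tau(1)=n+1$. For $\lambda:=2(w-1)/w\in(0,1]$ we have $1=\lambda\frac w2+(1-\lambda)w$, and so $n+1\geq\lambda\,\tau(\frac w2)$. Therefore
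\[
\area{K}\leq\int_0^w\tau(x)\,dx=w\,\tau\Bigl(\frac w2\Bigr)\leq\frac{w^2}{2(w-1)}(k+1).
\]
Equality holds for the triangle with vertices $(0,0)$, $(w,0)$ and $\bigl(0,\frac{(k+1)w}{w-1}\bigr)$. Its interior integral points are $(1,1),\dots,(1,k)$. Its lattice width is $w$, because it lies in the strip $0\leq x\leq w$ and contains $\conv{(0,0),(w,0),(0,w)}$.
\end{proof}

\end{document}
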